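\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Def}[1]{\textbf{#1}}

\begin{document}

\title[Godbersen's inequality from the triangle inequality]{Godbersen's Inequality for Anti-Blocking Bodies from the Triangle Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Artstein-Avidan, Sadovsky and Sanyal
that anti-blocking bodies satisfy Godbersen's conjecture, including the
equality case. One Laplace transform expresses the mixed volumes of $K$ and
$-K$ through the norm associated with $K$. In these terms Godbersen's
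inequality is the triangle inequality, and equality means that the norm is
linear on the positive orthant. The proof uses nothing about mixed volumes
beyond their definition.
\end{abstract}

\maketitle

\section{Introduction and results}\label{sec:intro}

Order the vectors of $\RR^n$ coordinatewise. A convex body $K\subset\RR^n_+$ is
\Def{anti-blocking}~\cite{Fulkerson} if $0\le x\le y$ and $y\in K$ imply
$x\in K$. When $K$ is full-dimensional, it is the part in $\RR^n_+$ of the unit
ball of its \Def{associated norm}
\[
    \|x\| \ := \ \min\{t\ge 0 : |x|\in tK\},
    \qquad\text{where } |x|:=(|x_1|,\dots,|x_n|).
\]
In this note we compute with the norm in place of the body, and obtain a short
proof of the main theorem of~\cite{ASS}.

\subsection{Godbersen's conjecture}
For a convex body $K\subset\RR^n$, the \Def{mixed volumes} $V(K[j],-K[n-j])$
are defined by Minkowski's polynomial expansion \cite[Section~5.1]{Schneider}
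\begin{equation}\label{eq:def}
    \vol(sK-tK) \ = \ \sum_{j=0}^n\binom nj V(K[j],-K[n-j])\,s^jt^{n-j},
    \qquad s,t\ge 0 .
\end{equation}
Taking $t=0$ shows that the mixed volume with $j=n$ is $\vol(K)$.
Godbersen~\cite{Godbersen} conjectured in 1938 that, among bodies of a given
volume, each of these coefficients is largest for simplices. Artstein-Avidan,
Sadovsky and Sanyal confirmed this for anti-blocking bodies.

\begin{thm}[{\cite[Theorem~1.1]{ASS}}]\label{thm:main}
Let $K\subset\RR^n_+$ be anti-blocking and let $0<j<n$. Then
\begin{equation}\label{eq:godbersen}
    V(K[j],-K[n-j]) \ \le \ \binom nj\vol(K).
\end{equation}
If $K$ is full-dimensional, equality holds if and only if $K$ is a simplex.
\end{thm}

If $K$ has empty interior, so does $sK-tK$, and both sides of
\eqref{eq:godbersen} vanish. From now on $K$ is full-dimensional.

The proof in~\cite{ASS} dissects $sK-tK$ into products of coordinate sections.
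It bounds each product by the Rogers--Shephard inequality for sections and
projections~\cite{RS}, and then combines the equality case of that inequality
with an analysis of extreme points. The theorem was extended to locally
anti-blocking bodies by Sadovsky~\cite{Sadovsky} and to higher-order difference
bodies by Kotrbat\'y~\cite{Kotrbaty}.

The conjecture has recently been settled for all convex bodies. Kotrbat\'y and
Mouamine \cite{KM} deduced \eqref{eq:godbersen} in a few lines from the
projection formula and the monotonicity of mixed volumes in $\RR^{2n}$. The
equality case is much harder along that route. It was obtained for polytopes
in~\cite{KM}, and in general by Friedland, Putterman and Szusterman~\cite{FPS}
and by Fry\v{s}, Kotrbat\'y, Mouamine and Wang~\cite{FKMW}. Both general proofs
pass through equality conditions in the Alexandrov--Fenchel inequality, and
both need a further characterization of simplices.

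\subsection{An integral formula}
For $I\subseteq[n]:=\{1,\dots,n\}$, let $x_I$ be the vector that agrees with
$x$ on $I$ and vanishes on the complement $I^c$. Our proof rests on the
following identity.

\begin{thm}\label{thm:formula}
Let $K\subset\RR^n_+$ be a full-dimensional anti-blocking body. For
$0\le j\le n$,
\begin{equation}\label{eq:formula}
    n!\,V(K[j],-K[n-j]) \ = \
    \sum_{|I|=j}\ \int_{\RR^n_+}e^{-\|x_I\|-\|x_{I^c}\|}\,dx .
\end{equation}
\end{thm}

The sum has $\binom nj$ terms, and by the triangle inequality none of them
exceeds the single term for $j=n$, which is $n!\vol(K)$. This is
\eqref{eq:godbersen}. Since the comparison is pointwise, the equality case can
be read off from the integrands.

The argument applies only to anti-blocking bodies, and for them it needs only
\eqref{eq:def} and Fubini's theorem. It does not use the Rogers--Shephard
inequality, its equality case, or the formula for the volume of a convex hull
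on which that inequality rests. Nor does it use the monotonicity of mixed
volumes or any of the other tools of \cite{KM,FPS,FKMW}.

The closest earlier argument is that of~\cite{ASS}, and we keep two of its
ideas. The first is to split a difference of anti-blocking bodies according to
signs, which goes back to Chappell, Friedl and Sanyal~\cite{CFS}. The second is
to separate two coordinates by a $j$-element set in the equality case.
Integrating the exponential of a norm is a classical way to compute a volume;
it was applied to related inequalities in \cite{Colesanti,AEFO,Liakopoulos}.
Our contribution is to apply such an integral to the whole volume polynomial
\eqref{eq:def}. The factorials then cancel, and all the mixed volumes become
sums of integrals over one domain. Remark~\ref{rem:compare} makes the relation
to~\cite{ASS} precise.

\section{Anti-blocking bodies and their norms}\label{sec:norms}

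\subsection{The associated norm}
An interior point of $K$ has positive coordinates, so $K$ contains a cube
$[0,\varepsilon]^n$. As $K$ is also compact, $\|x\|$ is well defined, and it is
positive for $x\ne0$. Homogeneity is clear. If $|x|\in sK$ and $|y|\in tK$,
then $|x+y|\le|x|+|y|\in(s+t)K$, and hence $|x+y|\in(s+t)K$. Thus $\|\cdot\|$
is a norm, and in particular it is continuous. For $t>0$ we have
$tK=\{x\in\RR^n_+:\|x\|\le t\}$.

We also note that $K$ is a simplex if and only if
\begin{equation}\label{eq:linear}
    \|x\| \ = \ \sum_{i=1}^n x_i\|e_i\| \qquad\text{for all } x\in\RR^n_+ .
\end{equation}
Indeed, \eqref{eq:linear} says that
$K=\conv(0,e_1/\|e_1\|,\dots,e_n/\|e_n\|)$. These $n+1$ points are always
extreme in $K$, being the endpoints of the faces $K\cap\RR e_i$. So if $K$ is a
simplex, they are its vertices.

\subsection{The Laplace transform of the volume polynomial}
For $z\in\RR^n$ write $z^\pm:=\frac12(|z|\pm z)$ for its positive and negative
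parts. For $s,t>0$,
\begin{equation}\label{eq:member}
    z\in sK-tK \quad\Longleftrightarrow\quad
    \|z^+\|\le s \ \text{ and } \ \|z^-\|\le t .
\end{equation}
The implication from right to left holds because $z=z^+-z^-$. Conversely, if
$z=x-y$ with $x\in sK$ and $y\in tK$, then $0\le z^+\le x$ and
$0\le z^-\le y$, so $z^+\in sK$ and $z^-\in tK$.

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
For every $\lambda>0$,
\begin{align*}
    n!\sum_{j=0}^n V(K[j],-K[n-j])\,\lambda^j
    \ &= \ \int_0^\infty\!\!\int_0^\infty
           \vol(\lambda sK-tK)\,e^{-s-t}\,ds\,dt\\
    \ &= \ \int_{\RR^n}e^{-\|z^+\|/\lambda-\|z^-\|}\,dz\\
    \ &= \ \sum_{I\subseteq[n]}\lambda^{|I|}
           \int_{\RR^n_+}e^{-\|x_I\|-\|x_{I^c}\|}\,dx .
\end{align*}
The first equality is \eqref{eq:def} together with
$\int_0^\infty s^ke^{-s}\,ds=k!$. The second is Fubini's theorem: by
\eqref{eq:member}, a given $z$ is counted exactly when $s\ge\|z^+\|/\lambda$
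and $t\ge\|z^-\|$. For the third, substitute $z=\lambda x_I-x_{I^c}$ on the
orthant whose positive coordinates are those in $I$. Comparing the coefficients
of $\lambda^j$ gives \eqref{eq:formula}.
\end{proof}

\section{Around Godbersen's inequality}\label{sec:godbersen}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subtract \eqref{eq:formula} from $\binom nj$ times its case $j=n$:
\[
    n!\left(\binom nj\vol(K)-V(K[j],-K[n-j])\right) \ = \
    \sum_{|I|=j}\ \int_{\RR^n_+}
    \Bigl(e^{-\|x\|}-e^{-\|x_I\|-\|x_{I^c}\|}\Bigr)\,dx .
\]
Since $x=x_I+x_{I^c}$, the integrands are non-negative, which proves
\eqref{eq:godbersen}. They are also continuous, so equality holds if and only
if
\begin{equation}\label{eq:split}
    \|x\| \ = \ \|x_I\|+\|x_{I^c}\|
    \qquad\text{for all } x\in\RR^n_+ \text{ and all } I \text{ with } |I|=j .
\end{equation}

It remains to see that \eqref{eq:split} is equivalent to \eqref{eq:linear}.
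Clearly \eqref{eq:linear} implies \eqref{eq:split}. For the converse, use
induction on the number of non-zero coordinates of $x$. If there is at most
one, \eqref{eq:linear} is homogeneity. If there are two or more, then, as
$0<j<n$, some $j$-element set $I$ contains one of them and omits another. The
induction hypothesis applies to both $x_I$ and $x_{I^c}$, and \eqref{eq:split}
gives \eqref{eq:linear} for $x$.
\end{proof}

\begin{rem}\label{rem:compare}
Let $E$ be the coordinate subspace indexed by $I$. The corresponding integral
in \eqref{eq:formula} factors, and its value is
\[
    j!\,(n-j)!\,\vol_j(K\cap E)\,\vol_{n-j}(K\cap E^\perp).
\]
Inserting this value recovers the formula for $V(K[j],-K[n-j])$ in
\cite[Corollary~2.5]{ASS}. In that form a separate volume inequality, with its
own equality case, is needed to get back from the sections to $\vol(K)$. Left
unevaluated, the integrals can be compared with $n!\vol(K)$ point by point, and
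this is what shortens the proof.
\end{rem}

\end{document}
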